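\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem*{theom}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\e}{\mathfrak{e}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\al}{\alpha}

\begin{document}

\title[Invariant subspaces and amenability]{The finite dimensional invariant subspace property for F-algebras: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lau and Zhang have asserted that an F-algebra is left amenable exactly when its semigroup of normal states has a finite dimensional invariant subspace property modelled on a theorem of Ky Fan. We show that one direction is false, already for a bounded representation of the algebra on $\Cbb^2$. It becomes true once the orbit of a single subspace is required to be uniformly continuous, a condition that is also necessary for the conclusion. The proof is then one passage to the limit. The other assertions of their theorem are proved as stated. For representations of a quantum group algebra no extra hypothesis is needed.
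\end{abstract}

\maketitle

\section{Introduction}

For a subset $X$ of a vector space, let $\Lc_n(X)$ be the set of $n$-dimensional subspaces lying in $X$. Ky Fan \cite{Fan65} showed that amenability can force a semigroup of operators to fix one of them.

\begin{theom}
Let a left amenable discrete semigroup act by continuous linear operators $T_s$ on a Hausdorff locally convex space $E$, and let $H$ be a closed invariant subspace of codimension $n$. Suppose that $X\subset E$ meets every coset of $H$ in a compact convex set, and that $\Lc_n(X)$ is nonempty and is mapped into itself by each $T_s$. Then some $L_0\in\Lc_n(X)$ satisfies $T_sL_0=L_0$ for all $s$.
\end{theom}

This theorem grew out of work of Pontrjagin, Iohvidov, Krein and Naimark on spaces with an indefinite metric; see \cite{LZsurvey} for the history. Lau \cite{LauInv} treated semitopological semigroups, and Lau and Wong \cite{LW} treated F-algebras under an assumption of inverse equicontinuity. Lau and Zhang \cite{LZ} stated a version for F-algebras that has neither this assumption nor convexity. We recall it now, quoting statements and numbers from the arXiv text of \cite{LZ}.

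An \emph{F-algebra} is a complex Banach algebra $A$ whose dual is a $W^*$-algebra with identity $\e$ multiplicative on $A$. The normal states of $A^*$ form a convex subsemigroup $S=P_1(A)$ of $A$, which we give the norm metric. By an \emph{$n$-system} we mean a representation $s\mapsto T_s$ of the semigroup $S$ by linear maps on a Hausdorff locally convex space $E$, together with sets $H,X\subset E$, such that:
\begin{itemize}
\item[(S1)] $H$ is a closed invariant subspace of codimension $n$, and $(x+H)\cap X$ is compact for all $x\in E$;
\item[(S2)] $\Lc_n(X)$ is nonempty and is mapped into itself by each $T_s$;
\item[(S3)] $s\mapsto T_sx$ is continuous for all $x\in E$;
\item[(S4)] $T_{s_\al}x_\al\to T_sx$ whenever $s_\al\to s$, $x_\al\to x$, and all the vectors $x_\al$ and $T_{s_\al}x_\al$ lie in one compact set.
\end{itemize}
An \emph{invariant member} of the system is an $L_0\in\Lc_n(X)$ with $T_sL_0=L_0$ for all $s\in S$. Property $(F_n)$ says that every $n$-system has an invariant member. The main theorem of \cite{LZ}, Theorem~4.1, consists of three assertions:
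\begin{itemize}
\item[(a)] if $A$ is left amenable, then $(F_n)$ holds for all $n\ge1$;
\item[(b)] if $(F_1)$ holds, then $A$ is left amenable;
\item[(c)] $(F_{n+1})$ implies $(F_n)$.
\end{itemize}

\emph{Assertion \textup{(a)} is false, so the theorem cannot be proved at its stated strength.} Example~\ref{ex:plane} refutes it even if Fan's convexity hypothesis is restored and $T$ is required to be a bounded representation of the whole algebra $A$.

We prove (b) and (c) as they stand, and we replace (a) by the following statement (Theorem~\ref{main}): \emph{if $A$ is left amenable, an $n$-system has an invariant member if and only if $s\mapsto T_sL$ is uniformly continuous for some $L\in\Lc_n(X)$.} The proof takes one paragraph. The argument in \cite{LZ} passes through the spectrum of $LUC(S)$, Mitchell's fixed point theorem \cite{Mitchell} and the joint continuity of an induced action on bases. Ours uses none of these.

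Its ingredients are not new. Viewing subspaces as cross-sections of $E\to E/H$ goes back to Fan \cite{Fan64,Fan65}. Taking limits along an almost invariant net is Day's method \cite{Day}; it also proves Lemma~3.1 of \cite{LZ}, which is correct and is the closest antecedent of our argument. The systems in Lemma~\ref{model} are adapted from the proofs of (b) and (c) in \cite{LZ}. We know of no earlier counterexample to (a), and of no other proposed proof of it.

Section~\ref{sec2} fixes notation. Section~\ref{sec3} gives the counterexamples and identifies $(F_n)$ with a fixed point property, which yields (b) and (c). Section~\ref{sec4}, whose proofs do not depend on Section~\ref{sec3}, contains the corrected theorem and its application to quantum groups. Section~\ref{sec5} records what remains open.

\section{Preliminaries}\label{sec2}

Throughout, $A$ is an F-algebra and $S=P_1(A)$. For $a,b\in A$, $f\in A^*$ and $\mu\in A^{**}$ put $(f\cdot a)(b)=f(ab)$ and $(a\cdot\mu)(f)=\mu(f\cdot a)$. We call $A$ \emph{left amenable} if some state $m$ of $A^*$ satisfies $s\cdot m=m$ for all $s\in S$. By \cite[Theorem~4.1]{LauF} this agrees with the definition by derivations used in \cite{LZ}. The next lemma is \cite[Theorem~4.6]{LauF}, and its proof is Day's convexity argument.

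\begin{lemma}\label{day}
$A$ is left amenable if and only if there is a net $(m_\al)$ in $S$ with $\|sm_\al-m_\al\|\to0$ for all $s\in S$.
\end{lemma}

\begin{proof}
A weak* cluster point of such a net is an invariant state. Conversely, an invariant state is a weak* limit of normal states. Hence, for $s_1,\dots,s_k\in S$, the convex set $\{(s_iu-u)_{i\le k}:u\in S\}\subset A^k$ has $0$ in its weak closure, and therefore in its norm closure.
\end{proof}

Given an $n$-system, let $q\colon E\to Y=E/H$ be the quotient map and let $\bar T_s$ be the operator induced by $T_s$ on $Y$. Fix a norm on $Y$, and write $X_y$ for the compact set $q^{-1}(y)\cap X$. If $L\in\Lc_n(X)$, the subspace $L\cap H$ lies in the compact set $X_0$ and so is zero. Thus $L$ meets each $X_y$ in exactly one point $L[y]$, which depends linearly on $y$. We have
\begin{equation}\label{key}
T_s\bigl(L[y]\bigr)=(T_sL)[\bar T_sy],
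\end{equation}
since both sides lie in $T_sL$ and have the same image in $Y$. Each $\bar T_s$ is invertible, since $\bar T_sY=q(T_sL)=Y$.

The map $L\mapsto(L[y])_{y\in Y}$ identifies $\Lc_n(X)$ with the set of elements of $\prod_{y}X_y$ that are linear in $y$. This set is closed. By Tychonoff's theorem, \emph{$\Lc_n(X)$ is a compact Hausdorff space}, in which $L_\al\to L$ means that $L_\al[y]\to L[y]$ for every $y$.

We say that a system \emph{extends to $A$} if $T$ is the restriction of an algebra homomorphism $a\mapsto T_a$ on $A$ such that $a\mapsto T_ax$ is continuous for all $x\in E$.

The following construction is needed only for converse statements.

\begin{lemma}\label{model}
Let $S$ act on the right of a unital $C^*$-algebra $B$ by unital linear contractions, with $s\mapsto f\cdot s$ norm continuous for each $f\in B$. Let $K$ be a nonempty weak* compact set of states, invariant under the dual action $(s\cdot\mu)(f)=\mu(f\cdot s)$. Then for each $n\ge1$ the operators $T_s(\mu,v)=(s\cdot\mu,v)$ on $B^*\times\Cbb^{n-1}$ are part of an $n$-system with $\bar T_s=I$, and $k\mapsto\Cbb k\times\Cbb^{n-1}$ is an equivariant bijection of $K$ onto $\Lc_n(X)$.
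\end{lemma}

\begin{proof}
Give $B^*$ the weak* topology, and put
\[
q(\mu,v)=(\mu(1),v),\quad H=\ker q,\quad X=\{(ck,v):c\in\Cbb,\ k\in K,\ v\in\Cbb^{n-1}\}.
\]
Then $qT_s=q$, and $X_{(c,v)}=cK\times\{v\}$ is compact. If $L\in\Lc_n(X)$, then $L[(0,v)]=(0,v)$ and $L[(1,0)]=(k,0)$ for some $k\in K$, so $L=\Cbb k\times\Cbb^{n-1}$. This gives (S1), (S2) and the bijection. Weak* compact sets are norm bounded, so (S3) and (S4) follow from
\[
|(t\cdot\nu-s\cdot\mu)(f)|\le\|\nu\|\,\|f\cdot t-f\cdot s\|+|(\nu-\mu)(f\cdot s)|.\qedhere
\]
\end{proof}

Taking $B=A^*$ and $K$ the set of all its states gives the \emph{standard $n$-system}. It extends to $A$ by $T_a(\mu,v)=(a\cdot\mu,\e(a)v)$, and it has an invariant member exactly when $A$ is left amenable.

\section{Fixed point property}\label{sec3}

We begin with the counterexample to (a). Let $\Nbb=\{0,1,2,\dots\}$.

\begin{exa}\label{ex:plane}
Let $A=\ell^1(\Nbb^2)$ as a Banach space, and let $*$ denote convolution. Define
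\[
ab=a*b^\natural,\qquad\text{where } b^\natural(i,j)=\tfrac12\bigl(b(i,j)+b(j,i)\bigr).
\]
Since $(b*c^\natural)^\natural=b^\natural*c^\natural$, both $(ab)c$ and $a(bc)$ equal $a*b^\natural*c^\natural$. The norm is submultiplicative and $\e(a)=\sum a(i,j)$ is multiplicative. So $A$ is an F-algebra, and $S$ consists of the probability measures on $\Nbb^2$. The uniform measure $m_k$ on $\{0,\dots,k-1\}^2$ satisfies $m_k^\natural=m_k$, whence
\[
\|sm_k-m_k\|\le\sum_{i,j}s(i,j)\min\{2,\,2(i+j)/k\}\longrightarrow0\qquad(s\in S).
\]
Thus $A$ is left amenable.

For $a\in A$ and $x\in E=\Cbb^2$ put
\[
v(a)=\sum_{i,j}a(i,j)\,(2^{-i},2^{-j}),\qquad \lambda(x)=\tfrac12(x_1+x_2),\qquad T_ax=\lambda(x)\,v(a).
\]
Each coordinate of $v$ is multiplicative for $*$, and both coordinates of $v(b^\natural)$ equal $\lambda(v(b))$. Hence $v(ab)=\lambda(v(b))\,v(a)$, that is, $T_{ab}=T_aT_b$. So $T$ is a bounded representation of $A$ on $\Cbb^2$, and (S3) and (S4) hold. Let
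\[
H=\ker\lambda,\qquad J=\{(t,1-t):0\le t\le1\},\qquad X=\bigcup_{u\in J}\Cbb u .
\]
Every $T_a$ vanishes on $H$, and $(x+H)\cap X=2\lambda(x)J$ is compact and convex. For $s\in S$ both coordinates of $v(s)$ are positive, so $T_s$ maps every line in $X$ onto the line $\Cbb v(s)\subset X$. We therefore have a $1$-system. An invariant member would equal $\Cbb v(s)$ for all $s\in S$. But
\[
v(\delta_{(1,0)})=(\tfrac12,1)\quad\text{and}\quad v(\delta_{(0,1)})=(1,\tfrac12)
\]
span different lines. So $(F_1)$ fails.
\end{exa}

What $(F_n)$ does express is the following property of $S$, called $(F_E)$ in \cite{LZ}: each jointly continuous action of $S$ on a nonempty compact Hausdorff space fixes a point. The implication $(F_E)\Rightarrow(F_n)$ below follows the plan of \cite{LZ}.

\begin{thm}\label{FE}
For each $n\ge1$, property $(F_n)$ is equivalent to $(F_E)$ and implies that $A$ is left amenable. In particular, \textup{(b)} and \textup{(c)} hold.
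\end{thm}

\begin{proof}
Assume $(F_n)$. The standard $n$-system shows that $A$ is left amenable. If $S$ acts jointly continuously on a compact space $K$, apply Lemma~\ref{model} to $B=C(K)$, with $(f\cdot s)(k)=f(sk)$, and to the set of point evaluations. An invariant member is then a fixed point in $K$.

Assume $(F_E)$, and take an $n$-system. It suffices to show that $(s,L)\mapsto T_sL$ is continuous on $S\times\Lc_n(X)$. As $\Lc_n(X)$ is compact, we need only check that the graph is closed. Let $s_\al\to s$, $L_\al\to L$ and $T_{s_\al}L_\al\to M$, and fix $y\in Y$. By (S3), $\bar T_{s_\al}y\to\bar T_sy$, so we may assume that $y$ and all $\bar T_{s_\al}y$ lie in a closed ball $D\subset Y$. The map $(N,z)\mapsto N[z]$ is continuous, as one sees by expanding $z$ in a basis. Its image of $\Lc_n(X)\times D$ is a compact set containing all the vectors
\[
L_\al[y]\quad\text{and}\quad T_{s_\al}\bigl(L_\al[y]\bigr)=(T_{s_\al}L_\al)[\bar T_{s_\al}y].
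\]
Now (S4) gives $T_s(L[y])=M[\bar T_sy]$. Hence $T_sL\subset M$, and the dimensions agree.
\end{proof}

Assertion (a) also fails for a commutative semigroup algebra, which is the predual of a Hopf von Neumann algebra.

\begin{exa}\label{ex:mahler}
The convolution algebra $A=\ell^1(\Nbb)$ is left amenable, as the uniform measures $m_k$ on $\{0,\dots,k-1\}$ show. For $s\in S$ the function $\hat s(z)=\sum s(j)z^j$ is holomorphic on the unit disc and not identically zero. So its logarithmic Mahler measure on the circle of radius $1/2$,
\[
\varphi(s)=\frac1{2\pi}\int_0^{2\pi}\log|\hat s(e^{i\theta}/2)|\,d\theta,
\]
is finite, and $\varphi(s*t)=\varphi(s)+\varphi(t)$.

To see that $\varphi$ is continuous at $s$, choose $r\in(\frac12,1)$ such that $\hat s$ has no zero of modulus $r$. For $t\in S$, Jensen's formula gives
\[
\varphi(t)=\frac1{2\pi}\int_0^{2\pi}\log|\hat t(re^{i\theta})|\,d\theta-\sum_{\hat t(w)=0,\ |w|<r}\log\frac{r}{\max\{|w|,1/2\}},
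\]
with zeros counted by multiplicity. As $t\to s$ we have $\hat t\to\hat s$ uniformly. The integral therefore converges, and so does the sum, by Hurwitz's theorem.

Thus $s\cdot z=e^{i\varphi(s)}z$ is a jointly continuous action on the unit circle. It has no fixed point, because $\varphi(\delta_1)=-\log2$. By Theorem~\ref{FE}, $(F_n)$ fails for every $n$.
\end{exa}

\begin{remark}\label{gap}
Example~\ref{ex:mahler} contradicts Theorem~3.2 and Corollaries~3.3(2) and~4.3 of \cite{LZ} as well. The error is in the proof of that theorem. For $f\in LUC(S)$ the map $s\mapsto\ell_sf=f(s\,\cdot)$ is treated there as uniformly continuous, whereas the definition makes it only continuous. In our example $f=e^{i\varphi}$ satisfies $\ell_sf=f(s)f$, so $f\in LUC(S)$. Yet $\|\ell_{\delta_1*m_k}f-\ell_{m_k}f\|$ is a nonzero constant while $\|\delta_1*m_k-m_k\|\to0$.
\end{remark}

\section{Finite dimensional invariant subspaces}\label{sec4}

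Say that $L\in\Lc_n(X)$ has a \emph{uniformly continuous orbit} if the map $s\mapsto(T_sL)[y]$ from $S$ to $E$ is uniformly continuous for each $y\in Y$. An invariant member has a constant orbit. So the hypothesis added in our main result excludes no system for which the conclusion of (a) is true.

\begin{thm}\label{main}
Let $A$ be an F-algebra and $n\ge1$. Then $A$ is left amenable if and only if every $n$-system in which some $L\in\Lc_n(X)$ has a uniformly continuous orbit has an invariant member.
\end{thm}

\begin{proof}
Let $A$ be left amenable, let $L$ have a uniformly continuous orbit, and take $(m_\al)$ as in Lemma~\ref{day}. After passing to a subnet, $L_\al=T_{m_\al}L$ converges to some $L_0$ in the compact space $\Lc_n(X)$. For $s\in S$ and $y\in Y$, \eqref{key} gives
\[
T_s\bigl(L_\al[y]\bigr)=(T_{sm_\al}L)[\bar T_sy].
\]
The left side tends to $T_s(L_0[y])$, by (S4) for the compact set $X_y\cup X_{\bar T_sy}$. Since $\|sm_\al-m_\al\|\to0$, uniform continuity shows that the right side has the same limit as $(T_{m_\al}L)[\bar T_sy]$, namely $L_0[\bar T_sy]$. Hence $T_sL_0\subset L_0$, and equality holds by (S2).

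For the converse, use the standard $n$-system. There $(T_sL)[y]=T_s(L[y])$ is the restriction to $S$ of a continuous linear map on $A$, so every orbit is uniformly continuous.
\end{proof}

We turn to cases in which the hypothesis can be read off from $T$. The bound in the first of them is a form of inverse equicontinuity, and the corollary should be regarded as a variant of the result of Lau and Wong \cite{LW}.

\begin{cor}\label{bounded}
Let $A$ be left amenable. Consider an $n$-system in which $s\mapsto T_sx$ is uniformly continuous for each $x\in E$, as it is when the system extends to $A$. If $\sup_{s\in S}\|\bar T_s^{-1}\|<\infty$, then the system has an invariant member.
\end{cor}

\begin{proof}
The map $s\mapsto\bar T_s$ is uniformly continuous, so
\[
\bar T_s-I=(\bar T_{sm_\al}-\bar T_{m_\al})\,\bar T_{m_\al}^{-1}\longrightarrow0 .
\]
Thus $\bar T_s=I$ for all $s$. By \eqref{key}, $(T_sL)[y]=T_s(L[y])$, and Theorem~\ref{main} applies.
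\end{proof}

\begin{remark}
Neither hypothesis on $T$ can be omitted. The system of Example~\ref{ex:plane} extends to $A$, and the system obtained from Example~\ref{ex:mahler} through Lemma~\ref{model} has $\bar T_s=I$.
\end{remark}

For representations of quantum group algebras, the application emphasized in \cite{LZ}, the bound on the inverses is automatic. This rests on a lemma about matrices. Combining Burnside's theorem with a rank one limit, as we do in its proof, is a standard technique; see \cite{RR}.

\begin{lemma}\label{matrix}
Let $\Sigma$ be a nonempty convex semigroup of invertible complex $k\times k$ matrices with no common invariant subspace other than $0$ and $\Cbb^k$. Then $k=1$ and $\Sigma\subset(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be an eigenvalue of a member of $\Sigma$. Then so is every convex combination of $\lambda,\lambda^2,\dots$, and hence no such combination is zero. This forces $\lambda>0$. Otherwise the powers would turn about the origin in equal nonzero steps of at most $\pi$, and $-\lambda$ would be a nonnegative combination of two consecutive powers. It follows that $\det\ge0$ on the closure $C$ of $\{tg:t>0,\ g\in\Sigma\}$. The set $C$ is closed under sums and products.

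Suppose $k\ge2$. Burnside's theorem says that the only irreducible subalgebra of $M_k(\Cbb)$ is $M_k(\Cbb)$, so $\Sigma$ contains a basis of $M_k(\Cbb)$. The discriminant of the characteristic polynomial cannot vanish on all positive combinations of this basis. Hence some $g\in\Sigma$ has $k$ distinct eigenvalues. If $\rho$ is the largest, then $(g/\rho)^j$ converges to a rank one matrix $uv^{\mathsf T}\in C$. Choose $a_i,b_i\in\Sigma$ such that $u_i=a_iu$ and $v_i=b_i^{\mathsf T}v$ $(1\le i\le k)$ form two bases of $\Cbb^k$. All the matrices $u_iv_j^{\mathsf T}$ lie in $C$. But $\det\sum_iu_iv_i^{\mathsf T}$ is nonzero and changes sign when $u_1$ and $u_2$ are exchanged, a contradiction.
\end{proof}

\begin{cor}\label{quantum}
Suppose that $\e$ is the only multiplicative linear functional on $A$ that is strictly positive on $S$, and let $n\ge1$. Then $A$ is left amenable if and only if every $n$-system that extends to $A$ has an invariant member. This applies to $A=L^1(\Gb)$ for every locally compact quantum group $\Gb$, and in particular to $L^1(G)$ and $A(G)$ for every locally compact group $G$.
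\end{cor}

\begin{proof}
The standard $n$-system gives the ``if'' part. Let $A$ be left amenable and take a system that extends to $A$. Since $S$ spans $A$, the map $\bar T$ extends to a bounded representation of $A$ on $Y$. Apply Lemma~\ref{matrix} to the image of $S$ on each composition factor of $Y$. The factor is one dimensional, and $A$ acts on it by a multiplicative functional strictly positive on $S$, that is, by $\e$. So $\det\bar T_s=1$ for $s\in S$. Cramer's rule now bounds $\|\bar T_s^{-1}\|$, and Corollary~\ref{bounded} applies.

Finally, every nonzero multiplicative linear functional on $L^1(\Gb)$ is a unitary element of $L^\infty(\Gb)$ \cite[Theorem~3.9]{KN}. If it is positive on all normal states, it is a positive unitary and so equals $\e$.
\end{proof}

\section{Open problems}\label{sec5}

Corollary~\ref{quantum} concerns representations of the algebra. Corollaries~3.3(1) and~4.4 of \cite{LZ} make stronger claims for groups and quantum groups, about representations of the semigroup $S$. Their proofs depend on the step discussed in Remark~\ref{gap}, and we have neither proved nor refuted them. By Theorem~\ref{FE} they amount to the following question.

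\begin{problem}
Does $P_1(L^1(G))$ have property $(F_E)$ for every amenable locally compact group $G$? More generally, does $P_1(L^1(\Gb))$ have it whenever $L^1(\Gb)$ is left amenable?
\end{problem}

The counterexample for $\ell^1(\Nbb)$ uses a representation of $S$ only, which leaves room for an extension of Corollary~\ref{quantum}.

\begin{problem}
Let $A$ be the predual of a Hopf von Neumann algebra, and suppose that $A$ is left amenable. Must every $n$-system that extends to $A$ have an invariant member?
\end{problem}

\end{document}
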